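\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{examp}[equation]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\BA}{\mathbb A}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}
\newcommand{\oo}{\widehat{\mathcal O}}
\newcommand{\step}[1]{\smallskip\noindent\textsc{Step #1.}\enspace}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}
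\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{\textbf{GORENSTEIN POINTS IN FOUR-SPACE}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the conormal module of a finite Gorenstein subscheme of degree $d$
in $\BA^4$ has length at least $4d$, and we compute the excess. It follows that
the Gorenstein locus of the Hilbert scheme has no generically reduced component
of dimension less than $4d$, and that no Artin local Gorenstein algebra of
embedding dimension four is rigid. Locally, this locus is cut out by an
isotropic section of a quadratic space.

We also show that the Gorenstein locus is reducible for all $d\geq138$. The
previous bound, $140$, comes from Iarrobino's compressed algebras.
\end{abstract}

\centerline{\sf Table of Contents}
\begin{center}\footnotesize
\begin{tabular}{ll}
1.&{\tt Gorenstein schemes and conormal modules}\\
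2.&{\tt Commuting symmetric matrices}\\
3.&{\tt A self-dual complex}\\
4.&{\tt Nonsmoothable schemes of degree 138}
\end{tabular}
\end{center}

\section{\textbf{Gorenstein schemes and conormal modules}}

\subsection{Introduction}
There are two classical ways to show that some finite subscheme of degree $d$ in
$\BA^n$ is not a limit of $d$ distinct points. One can find a point of the
Hilbert scheme whose tangent space has dimension less than $nd$, or one can find
a family of dimension greater than $nd$.

For Gorenstein schemes, the first case of interest is $n=4$. In three variables
the structure theorem of \cite{BE} applies, and the tangent space always has
dimension $3d$, cf.\ \cite{He}. In six variables there are Gorenstein schemes of
degree $14$ with a tangent space of dimension $76<84$. If the Gorenstein
condition is dropped, four variables suffice: there are schemes of degree $8$
with a tangent space of dimension $25<32$. See \cite{IE} and
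\cite[Chapter 6]{IK} for these examples.

We settle the question of small tangent spaces for Gorenstein schemes in $\BA^4$:
they do not occur, in any degree (Theorems \ref{main} and \ref{local}). We then
use the second method to lower the known bound for reducibility
(Theorem \ref{red}). The results are stated in this section and proved in
\S\S\ref{mat}--\ref{fam}. The reader may consult \cite{Re} for the structure
theory of Gorenstein ideals of codimension four, and \cite{Je} for open problems
on Hilbert schemes of points.

\subsection{The length of the conormal module}
We work over an algebraically closed field $\kk$ of characteristic $\neq2$. Put
$P=\kk[x_1,x_2,x_3,x_4]$ and $\m=(x_1,x_2,x_3,x_4)$. Let
$H_d\subset\Hilb_d(\BA^4)$ be the open subscheme of ideals $I$ such that the
$d$-dimensional algebra $A=P/I$ is Gorenstein. This means that there is a linear
function $\phi\in A^*$ for which the bilinear form $\phi(ab)$ is nondegenerate.
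The closure in $H_d$ of the set of reduced subschemes is an irreducible component
of dimension $4d$. Its points are called \emph{smoothable}.

The Zariski tangent space to $H_d$ at $I$ is $T_I=\Hom_A(I/I^2,A)$. Since
$A\cong A^*$ as an $A$-module, we have
\begin{equation}\label{tan}
\dim T_I=\dim I/I^2 .
\end{equation}
Following Simis and Vasconcelos \cite{SV}, put
$$\delta(I):=\Ker\big(\Sym^2_PI\longrightarrow I^2\big).$$
This module is supported on the zero set of $I$, hence is finite dimensional.
The ideal $I$ is called \emph{syzygetic} if $\delta(I)=0$.

\begin{thm}\label{main}
For any $I\in H_d$ one has
$$\dim I/I^2\;=\;4d+\tfrac12\dim\delta(I).$$
\end{thm}

The ideal is not assumed to be homogeneous or smoothable.

\begin{examp}[Basic example]
Let $I$ be generated by the quadrics $x_ix_j$ and $x_i^2-x_j^2$, $i\neq j$. They
span a $9$-dimensional space, and $d=6$. A quartic monomial with all exponents
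$\leq2$ is a product of two squarefree quadrics. Modulo such monomials, we have
$$x_1^3x_2\equiv(x_1^2-x_3^2)\,x_1x_2,\qquad
x_1^4\equiv(x_1^2-x_2^2)(x_1^2-x_3^2).$$
Hence $I^2=\m^4$, and $\dim I/I^2=35-6=4\cdot6+5$. The degree four part of
$\delta(I)$ has dimension $45-35=10$. By the theorem, it is all of $\delta(I)$.
\hfill$\lozenge$
\end{examp}

\subsection{Local equations}
The excess in Theorem \ref{main} also governs the equations of $H_d$.

\begin{thm}\label{local}
Let $I\in H_d$ and $r=\frac12\dim\delta(I)$. The completed local ring of $H_d$ at
$I$ has a presentation
\begin{equation}\label{pres}
\oo_{H_d,I}\;\cong\;\kk[[t_1,\dots,t_{4d+r}]]\big/(f_1,\dots,f_r,g_1,\dots,g_r),
\qquad\sum_{i=1}^rf_ig_i=0,
\end{equation}
where the power series $f_i,g_i$ have no constant or linear terms.
\end{thm}

\begin{cor}\label{cor}
\textup{(i)} One has $\dim T_I\geq4d$ for all $I\in H_d$. Equality holds iff $I$
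is syzygetic, and then $H_d$ is smooth at $I$.

\textup{(ii)} A smoothable point of $H_d$ is a smooth point iff it is syzygetic.

\textup{(iii)} Every generically reduced component of $H_d$ has dimension
$\geq4d$. So does every component that contains a point with
$\dim T_I\leq4d+2$.

\textup{(iv)} An Artin local Gorenstein algebra $A\neq\kk$, with residue field
$\kk$ and of embedding dimension $\leq4$, has nontrivial first order
deformations.
\end{cor}

\begin{proof}
Part (i) follows from \eqref{tan} and the two theorems. A smoothable point lies
on a component of dimension $4d$, so it is a smooth point iff $\dim T_I=4d$.
This gives (ii).

The first claim of (iii) is (i), applied at a general point of the component.
For the second, we show that for $r\leq2$ every minimal prime of the ideal in
\eqref{pres} has height $\leq r$. If $r=1$, then $f_1=0$ or $g_1=0$. If $r=2$,
the matrix $\left(\begin{smallmatrix}f_1&f_2\\-g_2&g_1\end{smallmatrix}\right)$
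has determinant zero. A power series ring is factorial, so this matrix has the
form $\|a_ib_j\|$, and our ideal equals $(a_1,a_2)\cdot(b_1,b_2)$. In both cases
Krull's height theorem gives the claim.

To prove (iv), write $A=P/I$. The space $T^1(A)$ of first order deformations fits
into an exact sequence
$$0\to\Der_\kk(A,A)\to A^{\oplus4}\to T_I\to T^1(A)\to0 .$$
By (i), $\dim T^1(A)\geq\dim\Der_\kk(A,A)$. Let $\n$ be the maximal ideal of $A$.
Any linear map from $A/(\kk+\n^2)$ to the socle of $A$ defines a derivation, so
$\Der_\kk(A,A)\neq0$.
\end{proof}

\begin{rem}
(i) The closest earlier work known to us is that of Vasconcelos \cite{Va}. It
relates the conormal module of a Gorenstein ideal of codimension four to its
first Koszul homology.

(ii) Isotropic sections are the local models for moduli of sheaves on Calabi--Yau
fourfolds, see \cite{OT}, and see \cite{KR} for $\Hilb_d(\BA^4)$. The quadratic
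form and the identity used in \S\ref{iso} come from that theory. On the whole
Hilbert scheme they give only $\dim T_I\geq d$. The bound $4d$ comes from
restricting them to \emph{symmetric} matrices.

(iii) In \S\ref{cx} we split the tensor square of a resolution into symmetric and
skew parts. This device was used by Walker \cite{Wa} to bound Betti numbers.
\hfill$\lozenge$
\end{rem}

\subsection{Reducibility}
Casnati, Jelisiejew and Notari \cite{CJN} proved that $H_d$ is irreducible for
$d\leq14$, in characteristic $\neq2,3$. Iarrobino's compressed algebras \cite{Ia}
of socle degree $9$ show that $H_d$ is reducible for $d\geq140$,
cf.\ \cite[\S6]{BB}. As far as we know, no smaller degree has been found since.

\begin{thm}\label{red}
For all $d\geq138$ one has $\dim H_d\geq4d+6$. In particular $H_d$ is reducible,
and $\BA^4$ contains nonsmoothable Gorenstein schemes of degree $138$.
\end{thm}

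Here is an application over $\mathbb C$. The $d$-th \emph{cactus variety} of a
projective variety is the closure of the union of the linear spans of its
subschemes of degree $\leq d$. Write $\nu_N$ for the Veronese embedding of degree
$N$. By \cite[Theorem 1.4]{BB}, if the $d$-th cactus and secant varieties of
$\nu_N(\mathbb P^n)$ agree for some $N\geq2d-1$, then all Gorenstein subschemes
of $\mathbb P^n$ of degree $\leq d$ are smoothable. Thus, we get

\begin{cor}
For $d\geq138$ and $N\geq2d-1$, the $d$-th secant variety of
$\nu_N(\mathbb P^4_{\mathbb C})$ is strictly smaller than its $d$-th cactus
variety.\qed
\end{cor}

Our results leave two questions open.

\begin{problem}
Find the least $d$ such that $H_d$ is reducible. Decide whether $H_d$ can have a
generically nonreduced component of dimension less than $4d$.
\end{problem}

The shape of \eqref{pres} alone cannot answer the second question. Indeed, the
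six factors in the identity
$$t_1^2\cdot t_2^2\,-\,t_3^2\cdot t_4^2\,-\,(t_1t_2-t_3t_4)\cdot(t_1t_2+t_3t_4)=0$$
generate an ideal of height four, although $r=3$; cf.\ \cite{Ta}.

\section{\textbf{Commuting symmetric matrices}}\label{mat}

\subsection{A smooth chart}
Equip $V=\kk^d$ with the standard symmetric form $(-,-)$. Write
$\End V=\fp\oplus\fk$, where $\fp$, resp.\ $\fk$, is the space of symmetric,
resp.\ skew-symmetric, matrices. Put
$$\kappa:=\dim\fk=d(d-1)/2,\qquad\text{so that}\qquad\dim\fp=\kappa+d .$$
We have $[\fp,\fp]\subset\fk$ and $[\fp,\fk]\subset\fp$. The trace form
$\Tr(ab)$ is nondegenerate on $\fp$ and on $\fk$.

Let $C\subset\fp^4$ be the closed subscheme defined by the equations
$[X_i,X_j]=0$. A point $X\in C$ makes $V$ a $P$-module. Let $M\subset C\times V$
be the open subscheme of pairs $(X,v)$ such that $v$ generates this module.
Sending $(X,v)$ to the annihilator of $v$ gives a morphism
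$p:M\to\Hilb_d(\BA^4)$.

\begin{lem}\label{chart}
The morphism $p$ is smooth of relative dimension $\kappa+d$, and its image is
$H_d$.
\end{lem}

\begin{proof}
Let $B$ be a commutative $\kk$-algebra and $(X,v)$ a $B$-point of $M$. It gives
an ideal $I\subset P\otimes B$, an isomorphism
$$A:=(P\otimes B)/I\;\xrightarrow{\ \sim\ }\;B^d,\qquad a\mapsto a(X)v,$$
and a $B$-linear function $\phi(a):=(a(X)v,v)$ on $A$. The matrices $X_i$ are
symmetric and commute, so $(a(X)v,b(X)v)=\phi(ab)$. Hence the standard basis of
$B^d$ becomes a basis of $A$ which is orthonormal for the form $\phi(ab)$.

Conversely, suppose we are given $I$, $\phi$, and such an orthonormal basis. In
this basis, multiplication by $x_i$ has a symmetric matrix $X_i$, and we take
$v=1$. The two constructions are inverse to each other.

Let $\mathcal A$ be the universal algebra on $\Hilb_d(\BA^4)$, a vector bundle of
rank $d$. The functions $\phi$ that give nondegenerate forms make up an open
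subscheme $\Omega$ of the total space of $\mathcal A^*$. It is smooth of relative
dimension $d$ over the Hilbert scheme, with image $H_d$. We have identified $M$
with the bundle of orthonormal frames over $\Omega$. Since $2$ is invertible,
this is a torsor under the smooth group $\mathrm O_d$, of dimension $\kappa$.
\end{proof}

\subsection{An isotropic section}\label{iso}
Let $e_1,\dots,e_4$ be the standard basis of $\kk^4$, and write
$\Lambda^i=\Lambda^i\kk^4$. The space $E:=\Lambda^2\otimes\fk$ has dimension
$6\kappa$. It carries the nondegenerate quadratic form
$$Q\Big(\sum_{i<j}e_i\wedge e_j\otimes Y_{ij}\Big):=
\Tr\big(Y_{12}Y_{34}-Y_{13}Y_{24}+Y_{14}Y_{23}\big).$$
The scheme $C$ is the zero scheme of the map
$$s:\ \fp^4\to E,\qquad s(X)=\sum_{i<j}e_i\wedge e_j\otimes[X_i,X_j].$$

\begin{lem}\label{jac}
One has $Q(s(X))=0$ for all $X\in\fp^4$.
\end{lem}

\begin{proof}
Since $\Tr([a,b]c)=\Tr(a[b,c])$, we find
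$$Q(s(X))=\Tr\Big(X_1\big([X_2,[X_3,X_4]]+[X_3,[X_4,X_2]]+[X_4,[X_2,X_3]]\big)\Big).$$
This vanishes by the Jacobi identity.
\end{proof}

Until the end of \S\ref{cx}, we fix $I\in H_d$ and a point $(X,v)\in M$ over $I$.
Let $L\subset E$ be the image of the differential $ds$ of $s$ at $X$. For
$\xi\in\fp^4$ we have $s(X+t\xi)=t\,ds(\xi)+t^2s(\xi)$. The coefficient of $t^2$
in $Q(s(X+t\xi))=0$ gives $Q(ds(\xi))=0$. Thus $L$ is isotropic, and we may write
\begin{equation}\label{r}
\dim L=3\kappa-r,\qquad\dim L^\perp/L=2r,\qquad\text{where}\quad r\geq0 .
\end{equation}
For now, this is the definition of $r$. We will see in \S\ref{cx} that
$2r=\dim\delta(I)$.

\begin{prop}\label{kur}
With $r$ as in \eqref{r}, the ring $\oo_{H_d,I}$ has a presentation \eqref{pres}
in which the $f_i,g_i$ have no constant or linear terms. In particular,
$\dim T_I=4d+r$.
\end{prop}

\begin{proof}
\step{1} Choose an isotropic subspace $L'\subset E$ which is paired perfectly
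with $L$, and put $E_0=(L\oplus L')^\perp$. Then $E=L\oplus E_0\oplus L'$, and
$E_0$ is a nondegenerate quadratic space of dimension $2r$. Choose dual bases in
$L$ and $L'$, and a hyperbolic basis in $E_0$. Denote the components of $s$ along
$L$, $E_0$, $L'$ by $(u_\alpha)$, $(f_i,g_i)$, $(w_\alpha)$, respectively. We view
them as elements of the completed local ring of $\fp^4$ at $X$. Lemma \ref{jac}
reads
\begin{equation}\label{rel}
\sum_\alpha u_\alpha w_\alpha+\sum_{i=1}^rf_ig_i=0 .
\end{equation}

The image of $ds$ is exactly $L$. Therefore the $u_\alpha$ are part of a system
of formal coordinates at $X$, and the $f_i,g_i$ have no constant or linear terms.
Applying $\partial/\partial u_\beta$ to \eqref{rel}, we obtain
$$w_\beta=-\sum_\alpha u_\alpha\frac{\partial w_\alpha}{\partial u_\beta}
-\sum_i\Big(f_i\frac{\partial g_i}{\partial u_\beta}
+g_i\frac{\partial f_i}{\partial u_\beta}\Big).$$
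So the ideal of $C$ is generated by the $u_\alpha,f_i,g_i$. Setting all
$u_\alpha=0$, we present $\oo_{C,X}$ as the quotient of a power series ring in
$$4(\kappa+d)-(3\kappa-r)=\kappa+4d+r$$
variables by $2r$ series $f_i,g_i$ of order $\geq2$, with $\sum f_ig_i=0$.

\step{2} The scheme $M$ is open in $C\times V$. Hence $\oo_{M,(X,v)}$ has a
presentation with the same equations and $\kappa+5d+r$ variables. On the other
hand, Lemma \ref{chart} gives
$$\oo_{M,(X,v)}\cong\oo_{H_d,I}[[y_1,\dots,y_{\kappa+d}]].$$
The $y_j$ are linearly independent modulo the square of the maximal ideal, so
they lift to part of a coordinate system in our power series ring. Setting these
coordinates equal to zero leaves $4d+r$ variables and preserves the identity
$\sum f_ig_i=0$. This is the required presentation.
\end{proof}

\section{\textbf{A self-dual complex}}\label{cx}

\subsection{}
Consider the Koszul complex $\Lambda^\bullet\otimes\End V$ with differential
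$$\partial(\omega\otimes a)=\sum_{i=1}^4e_i\wedge\omega\otimes[X_i,a].$$
It has the following direct summand:
\begin{equation}\label{K}
0\to\fk\longrightarrow\Lambda^1\otimes\fp\longrightarrow\Lambda^2\otimes\fk
\longrightarrow\Lambda^3\otimes\fp\longrightarrow\Lambda^4\otimes\fk\to0 .
\end{equation}

\begin{lem}\label{mid}
The cohomology of \eqref{K} at the middle term is $L^\perp/L$.
\end{lem}

\begin{proof}
Identify $\Lambda^1\otimes\fp$ with $\fp^4$. The $(i,j)$-component of
$\partial\xi$ is $[X_i,\xi_j]-[X_j,\xi_i]$, so $\partial\xi=ds(\xi)$. Thus the
coboundaries in the middle term form the subspace $L$.

Identify $\Lambda^4$ with $\kk$, and put
$\langle\omega\otimes a,\omega'\otimes b\rangle=(\omega\wedge\omega')\Tr(ab)$.
On $E$, this is the bilinear form associated with $Q$. It also pairs
$\Lambda^1\otimes\fp$ perfectly with $\Lambda^3\otimes\fp$. Invariance of the
trace gives $\langle\partial\xi,Y\rangle=\langle\xi,\partial Y\rangle$ for
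$\xi\in\Lambda^1\otimes\fp$ and $Y\in E$. Hence $\partial Y=0$ iff
$Y\in L^\perp$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{local}}
In view of \eqref{tan}, \eqref{r}, Proposition \ref{kur} and Lemma \ref{mid},
both theorems are consequences of the following result.

\begin{prop}
The cohomology of \eqref{K} at the middle term is isomorphic to $\delta(I)$.
\end{prop}

\begin{proof}
\step{1} Identify $V$ with $A$, as in Lemma \ref{chart}. Then identify
$A\otimes_\kk A$ with $\End V$ by sending $a\otimes b$ to the operator
$c\mapsto\phi(bc)\,a$. Transposition becomes the flip of the two factors, and
$[X_i,-]$ becomes multiplication by $z_i:=x_i\otimes1-1\otimes x_i$.

Put $P^e=P\otimes_\kk P$, and let $K_\bullet\to P$ be the Koszul resolution of
the $P^e$-module $P$ on the regular sequence $z_1,\dots,z_4$. The flip on $P^e$
sends $z_i$ to $-z_i$. It therefore extends to an involution of $K_\bullet$ that
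acts by $-1$ on each exterior generator. Together with the flip on
$A\otimes_\kk A$, it gives an involution $\tau$ of the complex
$$K_\bullet\otimes_{P^e}(A\otimes_\kk A).$$
In homological degree $i$, the involution $\tau$ equals $(-1)^i$ times the flip.
So its $(-1)$-eigenspace consists of skew tensors for $i$ even, and of symmetric
tensors for $i$ odd. The usual identification of the homological Koszul complex
in degree $i$ with the cohomological one in degree $4-i$ takes this eigenspace to
\eqref{K}.

\step{2} Choose a free resolution $F_\bullet\to A$ over $P$, with $F_0=P$. There
are quasi-isomorphisms
$$K\otimes_{P^e}(A\otimes_\kk A)\longleftarrow
K\otimes_{P^e}(F\otimes_\kk F)\longrightarrow F\otimes_PF .$$
They commute with $\tau$, if we let it act on the tensor squares of $F$ by
$a\otimes b\mapsto(-1)^{|a||b|}\,b\otimes a$. By Step 1, the cohomology we want
is the $(-1)$-eigenspace of $\tau$ on $H_2(F\otimes_PF)=\Tor_2^P(A,A)$.

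\step{3} Put $G=F/F_0$. This is a free resolution of $I$, shifted so as to begin
in degree one. Hence $H_2(G\otimes_PG)=I\otimes_PI$, and $\tau$ acts on this
module by $a\otimes b\mapsto-b\otimes a$.

Let $N=F_0\otimes F+F\otimes F_0$ be the kernel of the surjection
$F\otimes_PF\to G\otimes_PG$. The exact sequence of complexes
$$0\to P\to F\oplus F\to N\to0$$
shows that $H_2(N)=0$ and $H_1(N)=\Ker(P\to A\oplus A)=I$. Thus we get an exact
sequence
$$0\to H_2(F\otimes_PF)\to I\otimes_PI\to I .$$
For $a,b\in F_1$, the boundary of $a\otimes b$ is $da\otimes b-a\otimes db$, and
its class in $H_1(N)=I$ is $\pm\,da\cdot db$. So the last map is multiplication,
up to sign.

It follows that the $(-1)$-eigenspace of $\tau$ on $H_2(F\otimes_PF)$ consists of
the \emph{symmetric} tensors in the kernel of multiplication
$I\otimes_PI\to I$. Since $2$ is invertible, symmetric tensors map isomorphically
onto $\Sym^2_PI$. The eigenspace is therefore isomorphic to $\delta(I)$.
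\end{proof}

\section{\textbf{Nonsmoothable schemes of degree 138}}\label{fam}

\subsection{Reminder}
We have $\dim P/\m^{i}=\binom{i+3}{4}$. For $i=4,5,6,10$ these dimensions are
$35,\,70,\,126,\,715$.

Put $R=P/\m^{10}$. For a linear function $\phi\in R^*$, define
$$I_\phi:=\{a\in P\mid\phi(ab)=0\ \text{ for all }b\in P\}.$$
This is an ideal containing $\m^{10}$. The form $\phi(ab)$ is nondegenerate on
$P/I_\phi$, so this algebra is Gorenstein. Its dimension is the rank of the form
$\phi(ab)$ on $R$.

A general $\phi$ gives one of Iarrobino's compressed algebras, of dimension
$140$. We will instead require the scheme to lie on a hypersurface of
multiplicity four, and let the hypersurface vary.

\subsection{Proof of Theorem \ref{red}}
\step{1} Let $U\subset\m^4/\m^{10}$ be the complement of $\m^5/\m^{10}$. It is an
irreducible variety of dimension $715-35=680$. Put
$$Y:=\{(q,\phi)\in U\times R^*\mid\phi(qR)=0\}.$$
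Since $q$ has order exactly four, its annihilator in $R$ is $\m^6/\m^{10}$. So
$\dim qR=126$ for every $q\in U$, and $Y$ is a vector bundle of rank
$715-126=589$ over $U$. Thus $Y$ is irreducible, and
$$\dim Y=680+589=1269 .$$

\step{2} For $(q,\phi)\in Y$, the form $\phi(ab)$ descends to $R/qR$. The image
of $\m^5$ in $R/qR$ is isotropic, because $\m^{10}$ is zero in $R$. Its
codimension is $\dim P/(\m^5,q)=70-1=69$. A symmetric form that vanishes on a
subspace of codimension $c$ has rank at most $2c$. Therefore
$$\dim P/I_\phi\leq138\qquad\text{for all }(q,\phi)\in Y .$$

Let $e\leq138$ be the maximal value of $\dim P/I_\phi$ on $Y$. It is attained on
a dense open subset $Y^\circ$. Over $Y^\circ$, the map $R\to R^*$ given by the
form has constant rank, so the algebras $P/I_\phi$ form a flat family. We obtain
a morphism
$$\pi:\ Y^\circ\to H_e,\qquad(q,\phi)\mapsto I_\phi .$$

\step{3} Suppose that $\pi(q,\phi)=I$. Then $q\in I/\m^{10}$ and
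$\phi\in(P/I)^*$. These two vector spaces have dimensions $715-e$ and $e$. Hence
every fiber of $\pi$ has dimension at most $715$, and
$$\dim\pi(Y^\circ)\geq1269-715=554 .$$

\step{4} All the schemes in $\pi(Y^\circ)$ are supported at the origin. Their
translates in $\BA^4$ therefore form a family of dimension at least $558$. Let
$d\geq138$, and add to each scheme in this family $d-e$ distinct reduced points
outside its support. The resulting map to $H_d$ has finite fibers. We conclude
that
$$\dim H_d\;\geq\;558+4(d-e)\;\geq\;558+4(d-138)\;=\;4d+6 .$$
The smoothable component has dimension $4d$, so $H_d$ is reducible.\qed

\begin{rem}
In fact $e=138$. To see this, take a quartic form $q$ that defines a smooth
surface in $\mathbb P^3$. Choose $34$ points on the surface which impose
independent conditions on quartics, and vectors $v_1,\dots,v_{34}\in\kk^4$
representing them. Evaluation at these vectors maps forms of degree $i$ to
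$\kk^{34}$. This map is injective for $i\leq3$ and surjective for $i\geq4$. Put
$\phi(a)=\sum_ja_9(v_j)$, where $a_9$ is the degree nine part of $a$. Then
$(q,\phi)\in Y$, and $P/I_\phi$ is a graded algebra with Hilbert function
$$(1,\,4,\,10,\,20,\,34,\,34,\,20,\,10,\,4,\,1).$$
Its dimension is $138$.\hfill$\lozenge$
\end{rem}

\end{document}
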